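\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newcommand{\myproof}{\noindent{\it Proof: }}
\newcommand{\myqed}{\hfill$\Box$\medskip}
\newcommand{\calA}{{\cal A}}
\newcommand{\calB}{{\cal B}}
\newcommand{\calM}{{\cal M}}
\newcommand{\calO}{{\cal O}}
\newcommand{\calP}{{\cal P}}
\newcommand{\calS}{{\cal S}}
\newcommand{\OPT}{{\rm OPT}}
\newcommand{\Prune}{\mbox{\sc Prune}}

\title{A Simple Parallel Algorithm for Set Cover\\ with Small Neighborhood Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agarwal, Chakaravarthy, Choudhury, Roy and Sabharwal proved that weighted set cover has a
$(1+8\tau^2)$-approximation in NC on set systems with the $\tau$-small neighborhood cover property
and logarithmic decomposition length. We give a short, self-contained proof, which also yields
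the ratio $(1+\epsilon)\tau$ deterministically. The algorithm grows the dual variables geometrically
and then deletes redundant sets in batches, following a fixed schedule.
Unlike the earlier algorithms, it computes no maximal independent sets.
\end{abstract}

\section{Introduction}
An instance of set cover consists of a universe $E$ of $m$ elements, a collection $\calS$ of $n$
subsets whose union is $E$, and a rational cost $w(S)\geq 0$ for each $S\in\calS$.
We seek a cheap subcollection that covers $E$, and write $\OPT$ for the least possible cost.
Agarwal et al.~\cite{ACCRS} identified a structural condition under which
a constant factor approximation can be found in parallel. This paper simplifies the proof of their result.

{\bf SNC Property.}
Informally, an element is a $\tau$-SNC (small neighborhood cover) element if any collection of sets
containing it can be thinned to at most $\tau$ sets without losing coverage.
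In a $\tau$-SNC set system, such an element exists in every nonempty restriction of the universe.
Removing all these elements repeatedly splits $E$ into {\em layers}, and the number $L$ of layers is the
{\em decomposition length}. Vertex cover, interval cover and tree cover all have $\tau=2$
and $L=O(\log m)$~\cite{ACCRS}. Section~\ref{sec:prelim} has the formal definitions.

{\bf Our Results.}
The main result of~\cite{ACCRS} is an NC algorithm of ratio $1+8\tau^2$, for constant $\tau$ and
$L=O(\log m)$. It follows from the case $\epsilon=1$ of the theorem below.

\begin{theorem}
\label{thm:main}
Fix an integer $\tau\geq1$ and a rational $\epsilon\in(0,1]$. There is a deterministic parallel algorithm
that, given only a $\tau$-SNC set system and its costs, finds a cover of cost at most $(1+\epsilon)\tau\cdot\OPT$.
It performs $O(L(\log m+\log^2 n))$ steps, each in NC.
In particular, it runs in NC when $L$ is polylogarithmic.
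\end{theorem}

The same argument gives the sequential $\tau$-approximation of~\cite{ACCRS}.
It also gives randomized distributed algorithms of ratios $(1+\epsilon)\tau$ and $\tau$,
whose round counts are compared with~\cite{ACCRS} in Section~\ref{sec:dist}.

{\bf Comparison to Prior Work.}
The algorithms discussed here are primal-dual: a forward phase builds a cover, and a reverse delete phase thins it.
In~\cite{ACCRS}, the forward phase needs a preprocessing of the costs and an analysis of how per-set penalties evolve.
The reverse delete phase rebuilds the cover from $O(L^2)$ maximal independent sets (MIS),
so that each element with a positive dual variable is covered at most $\tau^2$ times.
The journal version~\cite{ACCRS-J} lowers the ratio to $1+(2+\epsilon)\tau^2$.
Dory and Ghaffari~\cite{DG} reach $2+\epsilon$ for tree cover, in a distributed model.

The closest work is by Ran, Zhang and Zhang~\cite{RZZ}, who obtain the ratio $(1+\epsilon)\tau$
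with a randomized algorithm of $O(L^2\log m)$ rounds. They keep the MIS construction and the bound $\tau^2$.
They then add a stage that repeatedly marks sets at random, at most one for each element of the
independent set, and deletes the marked sets made redundant by the unmarked ones.
This answers two of the three questions in~\cite{ACCRS} about the parallel algorithm.
The third asks whether the $L^2$ iterations of the reverse delete phase can be reduced to $L$.
Our phase has $L$ epochs, each in NC, and so answers it.
To our knowledge, the ratio $(1+\epsilon)\tau$ had not been obtained deterministically.

{\bf Proof Techniques.}
The two-phase framework comes from~\cite{ACCRS}, and geometric growth of the dual variables
is used in~\cite{DG,RZZ}. Our rule for deleting a batch of sets is essentially that of~\cite{RZZ}.
The new observation is that this rule suffices by itself, with a schedule fixed in advance.
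If an element with a positive dual variable ends up in $\tau+1$ sets, then one of them is covered by
the other $\tau$ together with sets from earlier epochs. That set cannot survive a batch that
contains it and avoids the other $\tau$. So we only need a short list of batches that separates
every set from every $\tau$ others. Such a list is a superimposed code, and we use the polynomial
construction of Kautz and Singleton~\cite{KS}. Linial~\cite{Linial} used such families to break
symmetry in graph coloring. The MIS construction, the intermediate bound $\tau^2$ and the
probabilistic analysis all disappear. Apart from standard parallel arithmetic,
the only outside fact used for Theorem~\ref{thm:main} is Bertrand's postulate.

\section{Preliminaries}
\label{sec:prelim}
The definitions are those of~\cite{ACCRS}. We assume $m,n\geq2$ and that the sets in $\calS$ are distinct
(of several copies of a set, keep a cheapest one).

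{\bf $\tau$-SNC Element: }
Let $e\in X\subseteq E$. Then $e$ is a {\em $\tau$-SNC element within $X$} if every collection
$\calP\subseteq\calS$ of sets containing $e$ has a subcollection of at most $\tau$ sets that covers
the same elements of $X$. This is equivalent to the following condition.
\begin{itemize}
\item[$(*)$] Any $\tau+1$ distinct sets containing $e$ can be named $S,T_1,\ldots,T_\tau$ so that
$S\cap X\subseteq T_1\cup\cdots\cup T_\tau$.
\end{itemize}
Indeed, $(*)$ is the case $|\calP|=\tau+1$ of the definition. Conversely, $(*)$ lets us discard
sets from a larger $\calP$ one at a time until $\tau$ remain.

{\bf Layer Decomposition: }
In a {\em $\tau$-SNC set system}, every nonempty $X\subseteq E$ contains a $\tau$-SNC element within $X$.
Put $X_1=E$, let the layer $Z_k$ consist of the $\tau$-SNC elements within $X_k$, and put
$X_{k+1}=X_k\setminus Z_k$. The decomposition length $L$ is the least index with $X_{L+1}=\emptyset$.

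{\bf Computing the Layers: }
Given $X_k$, test $(*)$ simultaneously for all elements and all of the at most $n^{\tau+1}$ tuples of sets.
Since $\tau$ is constant, this finds $Z_k$ in one NC step, and all the layers in $L$ steps.

\section{Primal-Dual Framework and Sequential Algorithm}
\label{sec:seq}
A forward phase maintains a dual variable $\alpha(e)$ for each element. The variables start at zero and never decrease.
For $Y\subseteq E$, write $\alpha(Y)=\sum_{e\in Y}\alpha(e)$.
Call a set $S\in\calS$ {\em paid} if $\alpha(S)\geq w(S)$, and call an element {\em open} if it lies in no paid set.
A paid set remains paid.

The phase runs in epochs $k=1,\ldots,L$, and epoch $k$ raises only the variables of $Z_k$.
Let $\calA_k$ consist of the sets that are paid at the end of epoch $k$ and do not belong to
$\calA_1\cup\cdots\cup\calA_{k-1}$. We say that the phase has {\em factor $\rho$} if, at its end:
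\begin{itemize}
\item[(F1)] for every $k$, the collection $\calA_1\cup\cdots\cup\calA_k$ covers $Z_k$;
\item[(F2)] if $e\in Z_k$ and $\alpha(e)>0$, then no set of $\calA_1\cup\cdots\cup\calA_{k-1}$ contains $e$;
\item[(F3)] $\alpha(S)\leq\rho\cdot w(S)$ for every $S\in\calS$.
\end{itemize}

The reverse delete phase starts from $\calB=\calA_1\cup\cdots\cup\calA_L$.
It uses a single operation, applied to a batch $\calM\subseteq\calS$.
\begin{quote}
$\Prune(\calM)$: simultaneously delete from $\calB$ every set of $\calB\cap\calM$
that is contained in the union of the sets of $\calB\setminus\calM$.
\end{quote}
Call a list $\calM_1,\ldots,\calM_r\subseteq\calS$ {\em separating} if, for all distinct
$S,T_1,\ldots,T_\tau\in\calS$, some $\calM_i$ contains $S$ and none of $T_1,\ldots,T_\tau$.
Given such a list, the phase runs in epochs $k=L,\ldots,1$.
Epoch $k$ calls $\Prune(\calA_k\cap\calM_i)$ for $i=1,\ldots,r$ in turn.

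\begin{lemma}
\label{lem:key}
After a forward phase of factor $\rho$ and a reverse delete phase with any separating list,
$\calB$ is a cover of cost at most $\rho\tau\cdot\OPT$.
\end{lemma}
\myproof
Initially $\calB$ is a cover by (F1). A call to $\Prune$ deletes only sets covered by
sets that it keeps, so $\calB$ remains a cover.

We claim that an element $e$ with $\alpha(e)>0$ lies in at most $\tau$ sets of the final $\calB$.
Suppose that it lies in $\tau+1$ of them, and let $Z_j$ be its layer.
By $(*)$, we can name these sets $S,T_1,\ldots,T_\tau$ so that $T_1,\ldots,T_\tau$ cover $S\cap X_j$.
The rest of $S$ lies in $Z_1\cup\cdots\cup Z_{j-1}$, so by (F1) it is covered by
$\calA_1\cup\cdots\cup\calA_{j-1}$.

By (F2), $S\in\calA_k$ for some $k\geq j$. Choose $\calM_i$ containing $S$ and none of
$T_1,\ldots,T_\tau$, and consider the call $\Prune(\calA_k\cap\calM_i)$.
At that moment $S,T_1,\ldots,T_\tau$ are in $\calB$, since they survive to the end.
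All the sets of $\calA_1\cup\cdots\cup\calA_{j-1}$ are also in $\calB$, since their epochs are still to come.
Of all these sets, only $S$ is in the batch. Hence the call deletes $S$, a contradiction.

Let $\calO$ be an optimal cover. Using in turn that the sets of $\calB$ are paid, the claim,
that $\calO$ covers $E$, and (F3), we get
\[
\sum_{S\in\calB}w(S)\;\leq\;\sum_{S\in\calB}\alpha(S)\;\leq\;\tau\,\alpha(E)
\;\leq\;\tau\sum_{S\in\calO}\alpha(S)\;\leq\;\rho\tau\cdot\OPT.
\]
\myqed

{\bf Sequential Algorithm: }
In epoch $k$, visit the elements $e\in Z_k$ in any order, and raise $\alpha(e)$ by
$\min_{S\ni e}\,(w(S)-\alpha(S))$. A visit leaves $e$ in a paid set, changes nothing unless $e$ is open,
and preserves $\alpha(S)\leq w(S)$ for all $S$. So this forward phase has factor $1$.
The list of the $n$ singletons $\{S\}$ is separating, and Lemma~\ref{lem:key} gives a
polynomial time $\tau$-approximation.

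\section{Parallel Algorithm}
\label{sec:par}
To prove Theorem~\ref{thm:main}, we need a fast forward phase and a short separating list.
Figure~\ref{fig:par} shows the whole algorithm.

\begin{figure}[t]
\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}\small
\begin{tabbing}
xx\=xx\=xx\=xx\=\kill
\textbf{Begin}\\
\> Compute the layers $Z_1,\ldots,Z_L$ and set $\alpha\leftarrow0$.\\
\> // Forward Phase\\
\> For $k=1$ to $L$\\
\>\> Every open $e\in Z_k$ sets $\alpha(e)\leftarrow\epsilon\mu(e)/m$.\\
\>\> Repeat $J$ times: every open $e\in Z_k$ sets $\alpha(e)\leftarrow(1+\epsilon)\alpha(e)$.\\
\>\> $\calA_k\leftarrow$ the paid sets outside $\calA_1\cup\cdots\cup\calA_{k-1}$.\\
\> // Reverse Delete Phase\\
\> $\calB\leftarrow\calA_1\cup\cdots\cup\calA_L$.\\
\> For $k=L$ down to $1$\\
\>\> For $i=1$ to $r$: $\Prune(\calA_k\cap\calM_i)$.\\
\> Output $\calB$.\\
\textbf{End}
\end{tabbing}
\end{minipage}}
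\end{center}
\caption{The parallel $(1+\epsilon)\tau$-approximation}
\label{fig:par}
\end{figure}

\subsection{Forward Phase}
Let $\mu(e)=\min_{S\ni e}w(S)$ and $J=\lceil\log_{1+\epsilon}(m/\epsilon)\rceil$.
Epoch $k$ has $J+1$ steps. In the first, every open $e\in Z_k$ sets $\alpha(e)=\epsilon\mu(e)/m$.
In each later step, every $e\in Z_k$ that is still open multiplies $\alpha(e)$ by $1+\epsilon$.
The updates within a step are simultaneous.

\begin{lemma}
\label{lem:forward}
This forward phase has factor $1+\epsilon$.
\end{lemma}
\myproof
Suppose that $e\in Z_k$ is open at the end of epoch $k$. Then it took part in all $J+1$ steps,
so $\alpha(e)\geq\mu(e)$ and a cheapest set containing $e$ is paid. This contradiction proves (F1).
Property (F2) holds because only open elements raise their variables.

For (F3), we may assume that $\alpha(S)>0$. Consider the last step that changes $\alpha(S)$.
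Just before it, $S$ contains an open element, so $\alpha(S)<w(S)$.
If the step is the first of an epoch, it adds at most $\sum_{e\in S}\epsilon\mu(e)/m\leq\epsilon w(S)$.
Otherwise it multiplies $\alpha(S)$ by at most $1+\epsilon$.
Either way, $\alpha(S)\leq(1+\epsilon)w(S)$ afterwards.
\myqed

\subsection{Reverse Delete Phase}
We run the phase of Section~\ref{sec:seq} with the following list.

\begin{lemma}[Kautz and Singleton \cite{KS}]
\label{lem:list}
A separating list of length $r\leq4\tau^2\lceil\log_2n\rceil^2$ can be computed in NC.
\end{lemma}
\myproof
Let $b=\lceil\log_2n\rceil$. By Bertrand's postulate there is a prime $p$ with $\tau b<p\leq2\tau b$,
and trial division finds one. Number the sets from $0$ to $n-1$.
Let $f_S$ be the polynomial over $\mathbb{F}_p$ whose coefficients are the $b$ binary digits of the number of $S$.
These polynomials are distinct and have degree less than $b$. The list consists of the $p^2$ collections
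\[
\calM_{x,y}=\{S\in\calS~:~f_S(x)=y\},\qquad x,y\in\mathbb{F}_p.
\]
Each membership test takes polylogarithmic time.
For distinct $S,T_1,\ldots,T_\tau$, the polynomial $\prod_{t=1}^{\tau}(f_S-f_{T_t})$ is nonzero and has degree
less than $p$, so some $x\in\mathbb{F}_p$ is not a root.
Then $\calM_{x,f_S(x)}$ contains $S$ and none of $T_1,\ldots,T_\tau$.
\myqed

\subsection{Proof of Theorem \ref{thm:main}}
By Lemmas~\ref{lem:key}, \ref{lem:forward} and~\ref{lem:list}, the output is a cover of cost at most
$(1+\epsilon)\tau\cdot\OPT$. The layers take $L$ steps, the forward phase $L(J+1)$ steps and the reverse
delete phase $Lr$ steps, for a total of $O(L(\log m+\log^2n))$.
A forward step computes one sum and one comparison per set, and one OR and one update per element.
Its numbers stay short, because each $\alpha(e)$ is an input cost times a rational of $O(\log m)$ bits.
A call $\Prune(\calM)$ computes one OR per element, to find the elements covered by $\calB\setminus\calM$,
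and then one AND per set. So every step is in NC.
\myqed

\section{Distributed Algorithms}
\label{sec:dist}
This section is not needed for Theorem~\ref{thm:main}.
In the distributed model of~\cite{ACCRS}, the elements are processors with distinct IDs,
each knowing the sets that contain it, and two elements are linked when they share a set.
Rounds are synchronous, and message sizes and local computation are polynomial.
To keep the epochs aligned, we assume that the processors know $m$ and $L$ (or upper bounds, which then
replace them in the round counts).

Every set is a clique of the network, so in one round each of its members can learn the state of all the others.
Computing a layer, a forward step and a call to $\Prune$ therefore take $O(1)$ rounds each.

{\bf A Random List: }
We first bound $n$. A set $X\subseteq E$ is {\em shattered} if each of its subsets equals $S\cap X$ for some $S\in\calS$.
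The Sauer--Shelah lemma~\cite{Sauer} states that if no set of size $d+1$ is shattered, then
$n\leq\sum_{i\leq d}\binom{m}{i}\leq(m+1)^d$.
No $X$ of size $\tau+2$ is shattered: if $e$ is a $\tau$-SNC element within $X$, then sets meeting $X$
exactly in the $\tau+1$ pairs $\{e,x\}$, $x\in X\setminus\{e\}$, would violate $(*)$.
Hence $n\leq N$, where $N=(m+1)^{\tau+1}$.

Let $r=\lceil2^{\tau+1}\ln(mN^{\tau+1})\rceil=O(\log m)$.
Put each set in each of $\calM_1,\ldots,\calM_r$ independently with probability $1/2$,
using coins tossed by its member of least ID.
By the union bound, the list fails to be separating with probability at most
$N^{\tau+1}(1-2^{-\tau-1})^r\leq1/m$. The output is a cover even then.
With this list, Figure~\ref{fig:par} runs in $O(L\log m)$ rounds and has ratio
$(1+\epsilon)\tau$ with probability at least $1-1/m$.

{\bf Ratio Exactly $\tau$: }
Following~\cite{ACCRS}, we can instead simulate the sequential forward phase.
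The randomized algorithm of Linial and Saks~\cite{LS} runs in $O(\log^2m)$ rounds.
With high probability, it partitions the network into clusters and gives the clusters $O(\log m)$ colors,
so that two members of a cluster are at distance $O(\log m)$ in the network,
and no link joins two clusters of the same color.

In epoch $k$, go through the colors, spending one {\em cluster step} on each.
In this step, every cluster of the current color gathers its data at a leader.
The leader visits the cluster's elements of $Z_k$ as in Section~\ref{sec:seq},
and sends the new values to the cluster and its neighbors.
No set meets two clusters of one color, so the outcome is that of a sequential order of visits, and the factor is $1$.
With the random list, Lemma~\ref{lem:key} gives the ratio $\tau$ with high probability.

This algorithm uses $O(L\log m)$ cluster steps and $O(\log^2m+L\log m)$ further rounds.
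The analysis in~\cite{ACCRS} charges $O(1)$ rounds for a cluster step, and with that accounting
we recover its bound of $O(\log^2m+L\log m)$ rounds.
If every hop is counted, a cluster step takes $O(\log m)$ rounds, both there and here.
The bound that we prove for the ratio $\tau$ is then $O(L\log^2m)$.

\section{Conclusions and Open Problems}
On a $\tau$-SNC set system, excess coverage always has a witness consisting of $\tau+1$ sets.
For this reason a fixed schedule of batches is enough for the reverse delete phase, and it loses nothing
against the sequential guarantee. We leave two questions.
(i) The factor $1+\epsilon$ comes from the forward phase alone. Can it be removed in NC?
(ii) As asked in~\cite{ACCRS}, is there a constant factor approximation in NC when $L$ is unrestricted?

\begin{thebibliography}{9}
\bibitem{ACCRS}
A.~Agarwal, V.~T. Chakaravarthy, A.~R. Choudhury, S.~Roy and Y.~Sabharwal.
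Distributed and parallel algorithms for set cover problems with small neighborhood covers.
In {\em FSTTCS}, LIPIcs 24, pages 249--261, 2013. arXiv:1312.7217.

\bibitem{ACCRS-J}
A.~Agarwal, V.~T. Chakaravarthy, A.~R. Choudhury, S.~Roy and Y.~Sabharwal.
Set cover problems with small neighborhood covers.
{\em Theory of Computing Systems}, 62, 2018.

\bibitem{DG}
M.~Dory and M.~Ghaffari.
Improved distributed approximations for minimum-weight two-edge-connected spanning subgraph.
In {\em PODC}, 2019. arXiv:1905.10833.

\bibitem{KS}
W.~H. Kautz and R.~C. Singleton.
Nonrandom binary superimposed codes.
{\em IEEE Transactions on Information Theory}, 10:363--377, 1964.

\bibitem{Linial}
N.~Linial.
Locality in distributed graph algorithms.
{\em SIAM Journal on Computing}, 21:193--201, 1992.

\bibitem{LS}
N.~Linial and M.~Saks.
Low diameter graph decompositions.
{\em Combinatorica}, 13:441--454, 1993.

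\bibitem{RZZ}
Y.~Ran, Y.~Zhang and Z.~Zhang.
A parallel algorithm for minimum weight set cover with small neighborhood property.
arXiv:2202.03872, 2022.

\bibitem{Sauer}
N.~Sauer.
On the density of families of sets.
{\em Journal of Combinatorial Theory, Series A}, 13:145--147, 1972.
\end{thebibliography}

\end{document}
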